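\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\In}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{assumption}[lemma]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Bose--Hubbard insulators]{Quantized charge transport in Bose--Hubbard insulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

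\begin{abstract}
We study lattice bosons with repulsive interactions and no restriction on the number of particles per site. Assuming a gap above the ground states, we prove an adiabatic theorem whose errors do not depend on the volume. The charge moved by a slow deformation is the integral of a curvature, with no power-law corrections in the adiabatic parameter. It follows that bosonic Thouless pumps are quantized. We also prove the quantization of the Hall conductance, without flux averaging.
\end{abstract}

\maketitle

\section{Introduction}

In 1983 Thouless predicted that an insulator driven slowly through a cycle moves an integer number of particles across any cross section \cite{Th}. More than thirty years passed before this was seen directly. One of the first experiments used bosons, namely cold atoms forming a Mott insulator in an optical superlattice \cite{Lohse}. Small fractional quantum Hall states of lattice bosons have since been prepared as well \cite{Leo}. The standard description of these systems is the Bose--Hubbard model. Its gap is created by the interaction, so no one-particle theory applies.

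The classical arguments for interacting particles \cite{NT,AS} identify the transported charge with a Chern number. They average over a twist of the boundary conditions, require a gap for every twist, and take the adiabatic limit at fixed volume. For spins and fermions these restrictions have been removed. Hastings and Michalakis \cite{HM} proved the quantization of the Hall conductance without averaging. Bachmann, Bols, De Roeck and Fraas \cite{BBDF,BBDF2} extended this to pumps and to degenerate ground states; see also \cite{KS}. The first adiabatic theorem uniform in the volume is due to Bachmann, De Roeck and Fraas \cite{BDF}. It was generalized in \cite{MT} and most recently in \cite{BTW}.

All these results rest on Lieb--Robinson bounds in operator norm, and so they need \emph{bounded} couplings between sites. The hopping of bosons is unbounded. State-dependent propagation bounds for the Bose--Hubbard model are by now well developed \cite{SHOE,KuSa,FLS,YL,KVS,LR,EL}, and bounds in operator norm can be restored by strong particle loss \cite{LM}. To our knowledge, however, neither a volume-independent adiabatic theorem nor the quantization of transport without averaging has been established for the closed Bose--Hubbard model. In this paper we prove both.

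We follow the strategy by which Panati, Sparber and Teufel \cite{PST} derived the polarization formula of King-Smith and Vanderbilt \cite{KSV} for independent electrons. They replace the true state by a super-adiabatic one \cite{Ne} and recognize its current as a curvature. The super-adiabatic corrections then contribute only boundary terms to the transported charge, and these vanish. A related argument for the Hall effect goes back to \cite{KlSe}, with many-body versions for bounded couplings in \cite{BDFL,WM}.

\subsection{Description of the model}

Let $\Lambda=(\Z/L\Z)^d$, with the maximum distance and balls $B_r(x)$. Let $b_x^*,b_x$ be bosonic creation and annihilation operators, $n_x=b_x^*b_x$, and $N_X=\sum_{x\in X}n_x$. On the $N$-particle space $\Hi_N$ we consider, for $s\in[0,1]$,
\begin{equation}\label{ham}
H(s)=\sum_{x,y}\kappa_{xy}(s)\,b_x^*b_y+\frac12\sum_{x,y}u_{xy}(s)\,b_x^*b_y^*b_yb_x .
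\end{equation}
The Hermitian matrix $\kappa$ contains the hopping, a magnetic field and an external potential. Let $P(s)$ project onto the $q$ lowest eigenstates of $H(s)$, and write
\[
\av{A}=\av{A}_s=q^{-1}\Tr (P(s)A).
\]
The most important case is a unique ground state, $q=1$. The state of the slowly driven system is
\[
\rho^\e(s)=q^{-1}U^\e(s)P(0)U^\e(s)^*,\qquad \I\e\,\partial_sU^\e=H(s)U^\e,\quad U^\e(0)=\1 .
\]

Let $H^\theta(s)$ be obtained by multiplying $\kappa_{xy}$ by $\E^{\mp\I\theta}$ if the hop from $y$ to $x$ crosses the plane $x_1=\frac12$ in the positive, respectively negative, direction. The current through this plane is $J=\partial_\theta H^\theta|_{\theta=0}$, and the \emph{transported charge} is
\begin{equation}\label{charge}
\Delta\mathbf Q^\e=\frac1\e\int_0^1\D s\,\Tr\big(\rho^\e(s)J(s)\big).
\end{equation}

\subsection{Synopsis}

In a finite volume, $P(s)$ extends smoothly to a spectral projector of $H^\theta(s)$ for $\theta$ near $0$. This defines the curvature
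\begin{equation}\label{Theta}
\Theta(s)=\frac{\I}{q}\Tr\big(P\,[\partial_sP,\partial_\theta P]\big)\Big|_{\theta=0}.
\end{equation}
We show that $\Delta\mathbf Q^\e$ agrees with $\int_0^1\Theta$ to all orders in $\e$, and that for a cycle this integral is a multiple of $1/q$ to all orders in $1/L$.

One cannot simply cut off the occupation numbers and quote the known theorems. A cut-off that is independent of the volume changes the ground state everywhere, and the truncated Hamiltonian is not known to have a gap. We never use such a gap. We keep the true ground states and use two different cut-offs, for two different purposes.

A low cut-off, equal to a small power of $1/\e$, serves to construct the super-adiabatic dressing. Its errors are local operators which are not small in norm, but which almost commute with $P$. A high cut-off, equal to $\e^{-d-1}$, is almost never reached by the true dynamics. It serves only to make the evolved \emph{observable} local, so that the errors can be summed over the lattice.

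The results are stated in Section~\ref{smain}. Section~\ref{sprel} contains the occupation bounds and a local inverse of $[H,\cdot\,]$. The super-adiabatic theorem is proved in Section~\ref{super} and the main results in Section~\ref{sproof}. Section~\ref{sex} discusses polarization and gives an example.

\section{Main results}\label{smain}

\begin{assumption}\label{assH}
The coefficients $\kappa_{xy}=\overline{\kappa_{yx}}$ and $u_{xy}=u_{yx}\ge0$ vanish for $|x-y|>r_0$, and $u_{xx}\ge u_0>0$. They are smooth in $s$. For each $k\ge0$, their $k$-th derivatives are bounded uniformly in $x,y,s,L$. All derivatives of order $k\geq1$ vanish at $s=0$ and $s=1$. The density obeys $N\le\bar\rho L^d$.
\end{assumption}

\begin{assumption}\label{assgap}
For every $s$, the $q$ lowest eigenvalues of $H(s)$ on $\Hi_N$, counted with multiplicity, lie in an interval of length $w$. They are separated from the remaining spectrum by at least $g>0$.
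\end{assumption}

Both assumptions are in force throughout, with $r_0\geq1$ and $L\ge2$. Constants may depend on $d,r_0,u_0,\bar\rho,q,w,g$ and on the bounds for the coefficients, but \emph{never on $L$, $N$, $\e$ or $s$}.

\begin{theorem}[Adiabatic theorem]\label{th1}
Fix $r,p\in\N$. Let $A$ be an operator on the Fock space of a ball $B$ of radius $r$, with $\|A(1+N_B)^{-p}\|\le1$. Then for all $\e\in(0,1]$ and $s\in[0,1]$,
\[
\big|\Tr(\rho^\e(s)A)-\av{A}_s\big|\le C\e .
\]
If all derivatives of $H$ vanish at $s$, the right side can be replaced by $C_m\e^m$ for every $m\in\N$.
\end{theorem}

\begin{theorem}[Charge transport]\label{th2}
Let $a>0$ and $m\in\N$.
\begin{enumerate}
\item[(i)] For all sufficiently small $\e$ and all $L\ge\e^{-a}$,
\[
\Big|\Delta\mathbf Q^\e-\int_0^1\D s\,\Theta(s)\Big|\le C_m\,L^{d-1}\e^m .
\]
\item[(ii)] If $H(1)=H(0)$, then for all sufficiently large $L$,
\[
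\dist\Big(q\int_0^1\D s\,\Theta(s),\,\Z\Big)\le C_mL^{-m}.
\]
\end{enumerate}
\end{theorem}

For the last result let $d=2$, let $H$ be independent of $s$, and introduce a second twist $\theta'$ across the line $x_2=\frac12$. The Hall conductance is given by the Kubo formula in the form of \cite{AS},
\[
\sigma=\frac{\I}{q}\Tr\big(P\,[\partial_{\theta'}P,\partial_\theta P]\big)\Big|_{\theta=\theta'=0}.
\]

\begin{theorem}[Hall conductance]\label{th3}
For every $m\in\N$ and all sufficiently large $L$, $\dist(2\pi q\,\sigma,\Z)\le C_mL^{-m}$.
\end{theorem}

\noindent\textbf{Remarks}
\begin{enumerate}
\item For a chain with a unique ground state, Theorem~\ref{th2} says that the charge pumped per cycle by the Schr\"odinger dynamics is an integer up to $\Or(\e^m)$, uniformly in $L\geq\e^{-a}$. In higher dimensions the factor $L^{d-1}$ is the area of the cross section.
\item The gap is needed only in the $N$-particle sector and only at zero twist. We assume neither weak hopping, nor translation invariance, nor any bound on occupation numbers. The gap itself is a hypothesis, as in \cite{HM,BDF,BBDF}. It is verified for a nontrivial pump in Section~\ref{sex}.
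\item A finite ring can carry a persistent current, which \eqref{charge} multiplies by $1/\e$. This is the reason for the mild lower bound on $L$ in Theorem~\ref{th2}(i).
\end{enumerate}

\section{Technical preliminaries}\label{sprel}

\subsection{Occupation numbers}

We first show that repulsion alone controls the occupation numbers at low energy. Related bounds for ground states in Fock space were obtained in \cite{KK}. At fixed $N$ we must move a particle instead of removing it.

\begin{lemma}\label{moments}
For every $p\in\N$ one has $\|(1+n_x)^pP(s)\|\le C_p$.
\end{lemma}

\begin{proof}
Let $\psi\in\ran P$ be a normalized eigenvector with eigenvalue $E$, and put $m_k=\max_z\langle\psi,(1+n_z)^k\psi\rangle$. Define $c_x$ by $c_x|n\rangle=|n-1\rangle$ and $c_x|0\rangle=0$. For $y\ne x$, the operator $A=c_y^*c_xn_x^p$ preserves $\Hi_N$ and $A^*A=n_x^{2p}$. Since $H\ge E-w$ on $\Hi_N$,
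\begin{equation}\label{variational}
-w\,m_{2p}\le\langle A\psi,(H-E)A\psi\rangle=\langle A\psi,[H,A]\psi\rangle .
\end{equation}
Write \eqref{ham} as $H_{\rm kin}+H_{\rm int}$. Removing a particle at $x$ lowers $H_{\rm int}$ by at least $u_0(n_x-1)$, and adding one at $y$ raises it by at most $CN_{B_{r_0}(y)}$. Hence
\[
A^*[H_{\rm int},A]\le n_x^{2p}\big(-u_0(n_x-1)+CN_{B_{r_0}(y)}\big).
\]
In the occupation basis one checks that the commutators of $c_y^*$ with $b_y,b_y^*,n_y$ are bounded. Likewise the commutators of $c_xn_x^p$ with $b_x,b_x^*,n_x$ are bounded relative to $(1+n_x)^p$. By H\"older's inequality,
\[
\|[H_{\rm kin},A]\psi\|\le C\max_z\|(1+n_x)^p(1+n_z)^{1/2}\psi\|\le C\,m_{2p+1}^{1/2}.
\]
Now average \eqref{variational} over $y\ne x$. The average of $N_{B_{r_0}(y)}$ is at most $C\bar\rho$ on $\Hi_N$, so
\[
u_0\langle\psi,n_x^{2p+1}\psi\rangle\le C\,m_{2p}^{1/2}m_{2p+1}^{1/2}.
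\]
Maximizing over $x$ gives $m_{2p+1}\le Cm_{2p}\le Cm_{2p+1}^{2p/(2p+1)}$. Thus $m_{2p+1}\le C$. Apply this to the $q$ vectors of an eigenbasis of $\ran P$.
\end{proof}

We shall use without comment that Minkowski's inequality gives
\[
\|(1+N_X)^p\psi\|\le|X|^p\max_y\|(1+n_y)^p\psi\|
\]
for nonempty $X$. The next lemma is a simple form of the particle propagation bounds of \cite{SHOE,FLS,KVS}. It concerns the equation
\begin{equation}\label{schr}
\I\,\partial_t\psi=H(s(t))\psi,\qquad\psi(t)\in\Hi_N,
\end{equation}
where $s(t)$ is any continuous function.

\begin{lemma}\label{prop}
Let $\psi$ solve \eqref{schr}, let $T\ge1$ and $|t-t'|\le T$. Then
\[
\max_x\|(1+n_x)^p\psi(t)\|\le C_p\,T^{dp}\max_y\|(1+n_y)^p\psi(t')\| .
\]
\end{lemma}

\begin{proof}
Put $\omega_y=\E^{-|x-y|/T}$ and $\mathcal N=1+\sum_y\omega_yn_y$. A hop from $z$ to $y$ takes a configuration $n$ to a configuration $n'$. It changes $\mathcal N$ by at most $\min\{1,CT^{-1}\sqrt{\omega_y\omega_z}\}$, and hence by a factor in $[\frac12,2]$. The corresponding matrix element of $[b_y^*b_z,\mathcal N^{2p}]$ is therefore bounded by
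\[
C_pT^{-1}\big(\omega_zn_z\,\mathcal N(n)^{2p-1}\big)^{1/2}\big(\omega_yn'_y\,\mathcal N(n')^{2p-1}\big)^{1/2}.
\]
The other terms of $H$ commute with $\mathcal N$. The Cauchy--Schwarz inequality gives $|\partial_t\|\mathcal N^p\psi\|^2|\le C_pT^{-1}\|\mathcal N^p\psi\|^2$. We conclude by Gronwall's lemma, using $1+n_x\le\mathcal N$ and $\sum_y\omega_y\le CT^d$.
\end{proof}

\subsection{Local operators and truncated dynamics}

From now on we embed $\Hi_N$ into the tensor product $\bigotimes_x\C^{N+1}$, on which $n_x\le N$. We compress all operators to this space and extend $P$ by zero. Nothing changes on $\Hi_N$, and all operators are now matrices.

An operator supported in $X$ is \emph{neutral} if it commutes with $N_X$. It then commutes with $N_{X'}$ for all $X'\supset X$. We write $H=\sum_xh_x$, where $h_x$ is self-adjoint, neutral and supported in $B_{r_0}(x)$, and $\|h_x(1+N_{B_{r_0}(x)})^{-2}\|\le C$. For $K\geq1$, the truncated Hamiltonian is
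\[
H^K=\sum_xh^K_x,\qquad h_x^K=h_x\,\1(N_{B_{r_0}(x)}\le K),\qquad\|h_x^K\|\le CK^2 .
\]

To measure localization around a site $o$, set
\begin{align*}
\|A\|_o&=\inf\sum_k(1+r_k)^d\,\|A^{(k)}\|,\\
|A|_o&=\inf\sum_k(1+r_k)^d\big(\|A^{(k)}P\|+\|PA^{(k)}\|\big)\le2\|A\|_o .
\end{align*}
The infima are over all decompositions $A=\sum_kA^{(k)}$ with $A^{(k)}$ supported in $B_{r_k}(o)$.

Let $E=\sum_xE_x$, with $E_x$ self-adjoint and supported in $B_R(x)$, $R\ge1$. At most $CR^d(1+r_k)^d$ of the $E_x$ fail to commute with $A^{(k)}$. Therefore
\begin{align}
\|[E,A]\|&\le CR^d\,\|A\|_o\max_x\|E_x\|,\label{c1}\\
|\langle\psi',[E,A]\psi\rangle|&\le CR^d\,\|A\|_o\max_x\big(\|E_x\psi\|\|\psi'\|+\|E_x\psi'\|\|\psi\|\big),\label{c2}\\
|\av{[E,A]}|&\le CR^d\,|A|_o\max_x\|[E_x,P]\| .\label{c3}
\end{align}
For \eqref{c3} we used $\Tr P[E_x,A]=\Tr(PE_xP^\perp AP)-\Tr(PAP^\perp E_xP)$. The point of the last two estimates is that they do not involve $\|E_x\|$.

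We also need the ordinary Lieb--Robinson bound \cite{LiRo,NSY}. Let $E(t)$ be as above, with $\|E_x(t)\|\le\lambda$, and let $\beta$ be its Heisenberg evolution over a time at most $T$. Let $A$ be supported in $X$, and let $\beta^r$ be generated by the terms supported within distance $r$ of $X$. Then
\begin{equation}\label{LR1}
\|\beta(A)-\beta^r(A)\|\le|X|\,\|A\|\exp\Big(C\lambda TR^d-\frac r{2R}\Big).
\end{equation}
Telescope $\beta(A)$ over the radii $r=2R(C\lambda TR^d+\log|X|+j)$, $j=0,1,\dots$. This gives
\begin{equation}\label{LR2}
\|\beta(A)\|_o\le CR^{d(d+1)}(1+\lambda T)^d\,\|A\|_o .
\end{equation}

Comparison with a truncated dynamics is the method of \cite{KuSa,KVS}. We need it only for matrix elements between two true solutions, where it is very short.

\begin{lemma}\label{compare}
Let $T,K,D\ge1$, and let $\psi,\psi'$ solve \eqref{schr} on an interval of length at most $T$ with end points $t_0,t_1$. Suppose that each of them satisfies $\max_y\|(1+n_y)^p\,\cdot\,\|\le C_pD^p$ for all $p\ge0$, at some time in the interval. If $\partial_tA=-\I[H^K,A]$, then for all $p\geq2$
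\[
\Big|\langle\psi',A\psi\rangle\big|_{t_0}^{t_1}\Big|\le C_p'\,(K^2T)^{d+1}\Big(\frac{DT^d}{K}\Big)^p\|A(t_1)\|_o .
\]
\end{lemma}

\begin{proof}
The time derivative of the matrix element is $\langle\psi',\I[H-H^K,A]\psi\rangle$. By Lemma~\ref{prop}, $\|(h_x-h_x^K)\psi\|\le C_p'K^{2-p}(DT^d)^p$ at all times, and the same holds for $\psi'$. Now use \eqref{c2} and \eqref{LR2}.
\end{proof}

\subsection{A local inverse of the commutator}

Let $k$ be a real even Schwartz function with integral $1$ and Fourier transform supported in $(-g,g)$. Put $f(t)=-\mathrm{sgn}(t)\int_{|t|}^\infty k$. Then $f$ decays faster than any power, and $\I\omega\int f(t)\E^{\I t\omega}\D t=1$ for $|\omega|\ge g$. Following Hastings and Wen \cite{HW}, define for fixed $s$
\[
\In(A)=\int\D t\,f(t)\,\tau_t(A),\qquad\tau_t(A)=\E^{\I tH}A\,\E^{-\I tH}.
\]
This map preserves self-adjointness and commutes with $[H,\cdot\,]$. For neutral $A$,
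\begin{equation}\label{inv}
P^\perp\,\I[H,\In(A)]\,P=P^\perp AP,\qquad\|\In(A)P\|\le C\|AP\| .
\end{equation}
Differentiating $[H,P]=0$ and using \eqref{inv}, we obtain
\begin{equation}\label{kato}
\partial_sP=-\I[\In(\partial_sH),P],\qquad\partial_\theta P|_{\theta=0}=-\I[\In(J),P].
\end{equation}

We now introduce a free parameter $\ell\ge2$. The letter $c$ denotes exponents that may change from line to line. We write $\Or(\ell^{-\infty})$ for a quantity bounded by $C_m\ell^{-m}$ for every $m$. All exponents and constants are independent of $\ell$.

A \emph{chain} $V$ is a family of neutral self-adjoint operators $V_x(s)$, $x\in\Lambda$, which are smooth in $s$ and may depend on $\ell$. We also write $V$ for the sum $\sum_xV_x$. A chain is \emph{tempered} if $V_x$ is supported in $B=B_{\ell^c}(x)$ and
\[
\|\partial_s^kV_x\,(1+N_B)^{-c_k}\|\le C_k\ell^{c_k}\qquad\text{for all }k\ge0.
\]
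It is \emph{bounded} if this holds without the factor $(1+N_B)^{-c_k}$.

The chain $H$ is tempered, and so is $H^K$, uniformly in $K$. Tempered chains are closed under $\partial_s$ and under the bracket
\[
\{V,V'\}_x=\I\sum_y[V_y,V'_x],
\]
because all operators in this sum commute with the particle number in a larger ball. By Lemma~\ref{moments}, a tempered chain satisfies
\begin{equation}\label{tail}
\|V_xP\|\le C\ell^c,\qquad\|V_x\,\1(N_B>K)P\|\le C_p\,\ell^c\,(|B|/K)^p ,
\end{equation}
with $c$ independent of $p$.

\begin{lemma}\label{local}
For every tempered chain $V$ there is a bounded chain $\In^\ell V$ such that
\begin{align}
\big\|\big((\In^\ell V)_x-\In(V_x)\big)P\big\|&=\Or(\ell^{-\infty}),\label{loc1}\\
\big\|\big[V_x-\I[H,(\In^\ell V)_x],\,P\big]\big\|&=\Or(\ell^{-\infty}).\label{loc2}
\end{align}
At each $s$, the operator $(\In^\ell V)_x$ arises from $V_x$ by a linear map that depends on $s$ only through $H(s)$, and does so smoothly.
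\end{lemma}

\begin{proof}
Let $\tilde V=V_x\1(N_B\le\ell|B|)$, so that $\|\tilde V\|\le C\ell^c$. Put $K=\ell^{d+1}|B|$ and $r=K^2\ell^2$. Let $\beta_t$ be the Heisenberg evolution of $H^K(s)$ at fixed $s$, and let $\beta^r_t$ be its restriction as in \eqref{LR1}. Define
\[
(\In^\ell V)_x=\int_{|t|\le\ell}\D t\,f(t)\,\beta^r_t(\tilde V).
\]
This is a bounded chain, since by Duhamel's formula every derivative in $s$ costs a power of $\ell$. The last assertion of the lemma is clear.

Let $\psi\in\ran P$ be a normalized eigenvector with eigenvalue $E$. By \eqref{tail}, \eqref{inv}, \eqref{LR1} and the decay of $f$, the bound \eqref{loc1} will follow from
\begin{equation}\label{vector}
\|\tau_t(\tilde V)\psi-\beta_t(\tilde V)\psi\|=\Or(\ell^{-\infty})\qquad\text{for }|t|\le\ell .
\end{equation}
The square of this norm is
\begin{equation}\label{square}
\|\tilde V\psi\|^2+\langle\psi,\beta_t(\tilde V^2)\psi\rangle-2\,\mathrm{Re}\,\langle\tau_t(\tilde V)\psi,\beta_t(\tilde V)\psi\rangle .
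\end{equation}
Consider the two solutions $\psi_1(v)=\E^{-\I vH}\psi$ and $\psi_2(v)=\E^{-\I vH}\tau_t(\tilde V)\psi$. At $v=t$ the second equals $\E^{-\I tE}\tilde V\psi$. Since $\tilde V$ commutes with $N_{B\cup\{y\}}$,
\[
\|(1+n_y)^p\tilde V\psi\|\le C_p\|\tilde V\|\,|B|^p .
\]
After dividing $\psi_2$ by $C\ell^c$, we may thus apply Lemma~\ref{compare} with $D=|B|$ and $T=\ell$, for which $DT^d/K=1/\ell$. Apply it to the pair $\psi_1,\psi_1$ with $A(t)=\tilde V^2$, and to the pair $\psi_1,\psi_2$ with $A(t)=\tilde V$. It shows that both matrix elements in \eqref{square} equal $\|\tilde V\psi\|^2+\Or(\ell^{-\infty})$. This proves \eqref{vector}.

For \eqref{loc2}, put $\xi=((\In^\ell V)_x-\In(V_x))\psi$. By \eqref{inv},
\[
P^\perp\big(V_x-\I[H,(\In^\ell V)_x]\big)\psi=-\I P^\perp(H-E)\xi .
\]
Moreover
\[
(H-E)^2\xi=[H,[H,(\In^\ell V)_x]]\psi-\In([H,[H,V_x]])\psi
\]
has norm at most $C\ell^c$, by \eqref{tail} and \eqref{inv}. Hence $\|(H-E)\xi\|^2\le\|\xi\|\,\|(H-E)^2\xi\|=\Or(\ell^{-\infty})$. This gives \eqref{loc2}, since the operator in question is self-adjoint.
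\end{proof}

We define the approximate generator of parallel transport by
\[
Y=Y^\ell=\In^\ell(\partial_sH).
\]
By \eqref{loc1}, the chain $Y^{2\ell}-Y^\ell$ has terms of radius $\ell^c$ whose commutators with $P$ are $\Or(\ell^{-\infty})$. Also $Y_x^{\ell'}P\to\In(\partial_sh_x)P$ as $\ell'\to\infty$. Summing \eqref{c3} over the scales $2^j\ell$ and using \eqref{kato}, we find for every operator $A$
\begin{equation}\label{flow}
q^{-1}\Tr(\partial_sP\,A)=\av{\I[Y,A]}+\Or(\ell^{-\infty})\,|A|_o .
\end{equation}

\section{The super-adiabatic theorem}\label{super}

We use the normal form scheme of \cite{BDF,MT}, with $\In^\ell$ in place of $\In$. For the moment $\e$ and $\ell$ are independent. Given chains $S_1,\dots,S_n$, put $S=\sum_{j=1}^n\e^jS_j$ and
\begin{equation}\label{G}
G=\E^{\I S}H\E^{-\I S}-\e\int_0^1\D v\,\E^{\I vS}(\partial_sS)\,\E^{-\I vS}=H+\sum_{j\ge1}\e^jG_j .
\end{equation}
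This is the Hamiltonian in the frame moving with $\E^{\I S}$.

\begin{proposition}\label{normal}
For every $n$ there are bounded chains $S_1,\dots,S_n$ and tempered chains $Z_1,\dots,Z_n$ such that
\[
G_j=\delta_{j1}Y+Z_j,\qquad\|[Z_{j,x},P]\|=\Or(\ell^{-\infty}),\qquad1\le j\le n.
\]
If all derivatives of $H$ vanish at $s$, then the $S_j$ and all their derivatives vanish at $s$.
\end{proposition}

\begin{proof}
We have $G_j=-\I[H,S_j]+V_j$, where $V_1=0$. For $j\geq2$, $V_j$ is a real linear combination of $\partial_sS_{j-1}$ and of nested commutators $\I[\cdot,\cdot]$ of $H$, $S_k$ and $\partial_sS_k$ with $k<j$. Every term contains some $S_k$ or $\partial_sS_k$. Reading the commutators as brackets makes $V_j$ a tempered chain, by induction. Set
\[
S_j=\In^\ell(V_j-\delta_{j1}Y),\qquad Z_j=V_j-\delta_{j1}Y-\{H,S_j\}.
\]
The estimate is \eqref{loc2}. The last claim holds for $Y$, and then for each $S_j$, by the last assertion of Lemma~\ref{local}.
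\end{proof}

For an operator $A$, let $A_j$ be the coefficient of $\e^j$ in $\E^{\I S}A\E^{-\I S}$.

\begin{proposition}\label{adia}
Let $A$ be as in Theorem~\ref{th1}, neutral and self-adjoint. For every $m$ there are $n$ and $\delta_0>0$ with the following property. If $0<\delta\le\delta_0$ is fixed and $\ell=\e^{-\delta}\ge2$, then uniformly in $s$
\[
\Tr(\rho^\e(s)A)=\sum_{j=0}^n\e^j\av{A_j}_s+\Or(\e^m).
\]
\end{proposition}

\begin{proof}
Put $K=\e^{-d-1}$ and define $b=b(d,p)$ by $\e^{-b}=K^{p+2}(K^2/\e)^d$. Take $n=m+b+1$. The proof involves finitely many powers $\ell^c$, whose exponents depend on $n$. We choose $\delta_0$ so that all of them are at most $\e^{-1}$. Note that $\Or(\ell^{-\infty})=\Or(\e^\infty)$.

\emph{Step 1: the true state.} Fix the final time $s_1$ and let $o$ be the centre of $B$. Let $A(s)$ solve
\[
\e\,\partial_sA(s)=-\I[H^K(s),A(s)],\qquad A(s_1)=A^K:=A\,\1(N_B\le K).
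\]
By \eqref{LR2}, $\|A(s)\|_o\le CK^p(K^2/\e)^d$. Lemmas~\ref{moments} and \ref{prop} give $\Tr(\rho^\e(s_1)(A-A^K))=\Or(\e^\infty)$. Lemma~\ref{compare}, with $D=1$ and $T=1/\e$, then gives
\begin{equation}\label{true}
\Tr(\rho^\e(s_1)A)=\av{A(0)}_0+\Or(\e^\infty).
\end{equation}

\emph{Step 2: the dressed state.} Let $\hat A(s)=\E^{\I S}A(s)\E^{-\I S}$. Since $S$ is a bounded chain, \eqref{LR2} gives $\|\hat A\|_o\le C\ell^c\|A(s)\|_o$. We have $\e\,\partial_s\hat A=-\I[G^K,\hat A]$, where $G^K$ is \eqref{G} with $H^K$ in place of $H$. By \eqref{flow},
\begin{equation}\label{deriv}
\e\,\frac{\D}{\D s}\av{\hat A(s)}_s=\av{\I[\e Y-G^K,\hat A]}+\Or(\e^\infty).
\end{equation}
Write $G_0=H$, and let $G_j^K$ be the coefficients of $G^K$. Proposition~\ref{normal} and Taylor's formula give
\[
G^K-\e Y=H+\sum_{j=1}^n\e^jZ_j+\sum_{j=0}^n\e^j(G_j^K-G_j)+\mathcal R .
\]
We treat the four parts in turn.

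The first does not contribute to \eqref{deriv}, because $[H,P]=0$. The second contributes $\Or(\e^\infty)$, by \eqref{c3}.

The third is a sum of nested commutators of the $S_k$ with $h_x^K-h_x$. For each $x$ these form a tempered term, supported in a ball $B'$ of radius $\ell^c$. This term vanishes on the subspace $N_{B'}\le K$, because all its factors preserve $N_{B'}$. Since $|B'|/K\le C\e$, the bounds \eqref{tail} and \eqref{c3} again give $\Or(\e^\infty)$.

Finally, expand the conjugations in $G^K$ to order $n$ in $S$, with integral remainder. Then $\mathcal R$ is a finite sum of terms $\int\D\mu(v)\,\E^{\I vS}E\,\E^{-\I vS}$. Here each $\mu$ is a measure of bounded mass on $[0,1]$, and each $E$ is a chain of radius $\ell^c$ with $\|E_x\|\le C\e^{n+1}\ell^cK^2$. Move the conjugation onto $\hat A$ and use \eqref{c1} and \eqref{LR2}. This yields
\[
\|[\mathcal R,\hat A]\|\le C\e^{n+1}\ell^cK^2\|A(s)\|_o\le C\e^{n-b}=C\e^{m+1}.
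\]

We integrate \eqref{deriv} and use $S(0)=0$. Together with \eqref{true}, this gives
\[
\Tr(\rho^\e(s_1)A)=\av{\E^{\I S}A^K\E^{-\I S}}_{s_1}+\Or(\e^m).
\]

\emph{Step 3: expansion.} By Taylor's formula,
\[
\Big\|\E^{\I S}A^K\E^{-\I S}-\sum_{j=0}^n\e^j(A^K)_j\Big\|\le C\e^{n+1}\ell^cK^p\le C\e^m .
\]
Also $\av{(A^K)_j-A_j}=\Or(\e^\infty)$, by the argument used for $G_j^K-G_j$.
\end{proof}

\section{Proof of the main results}\label{sproof}

\subsection{Proof of Theorem~\ref{th1}}

Both states have a fixed particle number, so we may replace $A$ by its neutral part. We may also take $A$ self-adjoint. For $\e$ bounded away from zero, the claim follows from Lemmas~\ref{moments} and \ref{prop}. Otherwise we apply Proposition~\ref{adia}.

If all derivatives of $H$ vanish at $s$, then $A_j=0$ for $j\ge1$, which proves the second claim. For general $s$, \eqref{tail} gives $|\e^j\av{A_j}|\le C\e^j\ell^c\le C\e$ for $j\ge2$.

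It remains to bound $\av{A_1}=\av{\I[S_1,A]}$ uniformly in $\ell$. Write $S_1^\ell=-\In^\ell Y^\ell$ for this chain. By \eqref{loc1} and \eqref{inv},
\[
\big\|\big(S^\ell_{1,x}+\In(\In(\partial_sh_x))\big)P\big\|=\Or(\ell^{-\infty}).
\]
Write $S_1^\ell$ as a telescoping sum over dyadic scales, starting from a scale in $[2,4)$, and apply \eqref{c3} to each difference. We obtain $|\av{A_1}|\le C|A|_o\le C$. \hfill$\Box$

\subsection{Twists and the dressed charge}\label{stwist}

Let $L$ be large and take coordinates in $(-L/2,L/2]$. Put $\Gamma=\{x_1>0\}$ and $Q=N_\Gamma$. The two boundaries of $\Gamma$ lie in the slabs
\[
\Sigma_-(r)=\{|x_1|\le r\},\qquad\Sigma_+(r)=\{|x_1|\ge L/2-r\}.
\]
Call a chain \emph{short} if its terms have radius at most $L/100$. For a short chain $V$, let $V_-$ be the sum of the terms with $|x_1|\le L/4$, and let $V_+=V-V_-$. Define the chain $V^\theta$ by conjugating the terms of $V_-$ with $\E^{-\I\theta Q}$, so that
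\[
V^\theta=\E^{-\I\theta Q}V_-\E^{\I\theta Q}+V_+,\qquad\nabla V:=\partial_\theta V^\theta|_{\theta=0}=\I[V_-,Q].
\]
This agrees with the earlier definition of $H^\theta$, and $J=\nabla H$. A neutral term that does not straddle a boundary of $\Gamma$ commutes with $Q$. Hence twisting commutes with brackets, as long as all chains involved are short.

Suppose that $V$ is short and tempered. Then $\nabla V$ consists of $\Or(L^{d-1}\ell^c)$ tempered terms $\I[V_x,N_{\Gamma\cap B}]$. Since $\|N_BP\|\le C|B|$, the estimate \eqref{c3} shows that
\begin{equation}\label{nocurrent}
\max_x\|[V_x,P]\|=\Or(\ell^{-\infty})\quad\Longrightarrow\quad\av{\nabla V}=\Or(L^{d-1}\ell^{-\infty}).
\end{equation}

Now fix $\ell_L=L^\gamma$, with $\gamma>0$ so small that the finitely many powers $\ell_L^c$ used below are at most $L^{1/2}$. We write $\approx$ for equality up to $\Or(L^{-\infty})$, in operator norm. All operators below have norm at most $L^c$, so such errors can be multiplied by them and summed over $\Lambda$.

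The terms $\I[h_x,Q]$ form a tempered chain, which vanishes away from the two boundaries. Let $F$ be its image under $\In^{\ell_L}$. Then $F_\pm$ is supported in $\Sigma_\pm(L/50)$, and $F_-P\approx\In(J)P$. As in \cite{BBDF}, we introduce the dressed charge $\bar Q$. By \eqref{inv} and \eqref{loc1},
\begin{equation}\label{dressed}
\bar Q:=Q-F_--F_+\qquad\text{satisfies}\qquad[\bar Q,P]\approx0 .
\end{equation}
For a short tempered chain $V$, with parameter $\ell\leq\ell_L$, we have $[V_-,F_+]=0=[V_+,F_-]$. So \eqref{dressed} implies
\begin{equation}\label{swap}
\av{\nabla V}\approx\av{\I[V,F_-]}.
\end{equation}
The first statement of the next lemma is the bosonic version of a result of \cite{BF}.

\begin{lemma}\label{curv}
One has $\av{J}\approx0$ and $q\,\Theta\approx\Tr(\partial_sP\,F_-)$. For $2\le\ell\le\ell_L$,
\[
\av{\nabla Y^\ell}=\Theta+\Or(L^{d-1}\ell^{-\infty}).
\]
\end{lemma}

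\begin{proof}
The first claim is \eqref{swap} with $V=H$. Inserting \eqref{kato} into \eqref{Theta} gives
\[
\Theta=\av{\I[\In(\partial_sH),\In(J)]}=q^{-1}\Tr(\partial_sP\,\In(J)).
\]
This proves the second claim. With \eqref{swap} it also shows that $\Theta\approx\av{\I[Y^{\ell_L},F_-]}\approx\av{\nabla Y^{\ell_L}}$. Now pass from $\ell$ to $\ell_L$ in steps of ratio at most $2$, and apply \eqref{nocurrent} to the differences.
\end{proof}

In \cite{BBDF} the two boundaries are decoupled by clustering. We use an energy argument instead, which needs no propagation bound for operators on a whole slab.

\begin{lemma}\label{split}
Let $R_\pm$ be neutral unitaries supported in $\Sigma_\pm(L/5)$. If $[R_-R_+,P]\approx0$, then $[R_\pm,P]\approx0$.
\end{lemma}

\begin{proof}
Put $R=R_-R_+$ and $\tilde P=R_-PR_-^*$. Since $R_-$ commutes with $H_+$ and $R_+$ commutes with $H_-$,
\[
\Tr\big((\tilde P-P)H\big)=\Tr\big(P(R^*H_-R-H_-)\big)\approx0 .
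\]
Let $\mu$ be the largest eigenvalue of $H$ on $\ran P$. The projectors $P$ and $\tilde P$ act in $\Hi_N$ and have equal rank. Therefore the left side equals
\[
\Tr\big(\tilde PP^\perp(H-\mu)\big)+\Tr\big((\1-\tilde P)P(\mu-H)\big)\ge g\Tr(\tilde PP^\perp)=\tfrac g2\Tr\big((\tilde P-P)^2\big).
\]
Hence $\tilde P\approx P$. The claim for $R_+$ follows from $R_+=R_-^*R$.
\end{proof}

The operator $\bar Q$ is the sum of three commuting parts: the two operators $N_{\Gamma\cap\Sigma_\pm(L/25)}-F_\pm$, and the number of particles in the rest of $\Gamma$. The last part has integer spectrum. It follows that
\[
W_\pm:=\E^{2\pi\I(Q-F_\pm)}
\]
is supported in $\Sigma_\pm(L/25)$, and that $W_-W_+=\E^{2\pi\I\bar Q}$. By \eqref{dressed} and Lemma~\ref{split},
\begin{equation}\label{WP}
[W_\pm,P]\approx0 .
\end{equation}
The same decomposition shows that, for $A$ supported in $\Sigma_-(L/25)$ with $\|A\|\le L^c$ and for $\varphi\in[0,2\pi]$,
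\begin{equation}\label{rotate}
\av{\E^{-\I\varphi(Q-F_-)}A\,\E^{\I\varphi(Q-F_-)}}=\av{\E^{-\I\varphi\bar Q}A\,\E^{\I\varphi\bar Q}}\approx\av{A}.
\end{equation}

\subsection{Proof of Theorem~\ref{th2}}

\emph{Part (i).} The current $J$ is a sum of $\Or(L^{d-1})$ local terms. Proposition~\ref{adia}, with $m+1$ in place of $m$, gives
\begin{equation}\label{Jexp}
\Tr(\rho^\e J)=\av{J}+\sum_{j=1}^n\e^j\av{J_j}+\Or(L^{d-1}\e^{m+1}).
\end{equation}
Since $L\ge\e^{-a}$, we can take $\delta$ so small that $\ell\le\ell_L$ and all chains below are short.

We now show, as in \cite{PST}, that every coefficient beyond the first is a total derivative. Put
\[
M=-\I\,\partial_\theta\big(\E^{\I S^\theta}\big)\big|_{\theta=0}\,\E^{-\I S}=\int_0^1\D v\,\E^{\I vS}(\nabla S)\,\E^{-\I vS}=\sum_{j\ge1}\e^jM_j .
\]
Each $M_j$ is a sum of $\Or(L^{d-1}\ell^c)$ tempered terms, and it vanishes at $s=0$ and $s=1$.

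Formula \eqref{G} can be written as $G=\E^{\I S}H\E^{-\I S}+\I\e\,(\partial_s\E^{\I S})\E^{-\I S}$. Replace $H,S$ by $H^\theta,S^\theta$ and differentiate at $\theta=0$. This gives the matrix identity
\begin{equation}\label{CS}
\E^{\I S}J\E^{-\I S}=\partial_\theta G+\I[G,M]+\e\,\partial_sM .
\end{equation}
We compare powers of $\e$ in \eqref{CS}, keeping the $S_j$ fixed. Twisting commutes with brackets, so $\partial_\theta G_j=\delta_{j1}\nabla Y+\nabla Z_j$. With $M_0=0$ we obtain, for $1\le j\le n$,
\[
J_j=\delta_{j1}\nabla Y+\nabla Z_j+\I[H,M_j]+\sum_{k=1}^{j-1}\I[Z_k,M_{j-k}]+\I[Y,M_{j-1}]+\partial_sM_{j-1}.
\]
Take the expectation. The term with $H$ vanishes. The terms containing $Z$ are $\Or(L^{d-1}\ell^{-\infty})$, by \eqref{nocurrent}, \eqref{c3} and \eqref{tail}. The last two terms combine by \eqref{flow}. Using Lemma~\ref{curv} for the first term, we find
\[
\av{J_j}=\delta_{j1}\Theta+\frac{\D}{\D s}\av{M_{j-1}}_s+\Or(L^{d-1}\e^\infty).
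\]
Also $\av{J}=\Or(L^{-\infty})=\Or(\e^\infty)$. Insert this into \eqref{Jexp}, divide by $\e$ and integrate over $s$. The total derivatives drop out, and (i) follows.

\emph{Part (ii).} For an operator $R$, let $\det_PR$ be the determinant of $PRP$ on $\ran P$. By \eqref{WP}, $|\det_PW_-|\approx1$.

Choose an orthonormal frame $e_1(s),\dots,e_q(s)$ of $\ran P(s)$ with $P\,\partial_se_i=0$. Then $\|\partial_se_i\|\le L^c$ by \eqref{kato}. So \eqref{WP} gives $\partial_s\langle e_i,W_-e_j\rangle\approx\langle e_i,(\partial_sW_-)e_j\rangle$. By Duhamel's formula and \eqref{rotate},
\begin{align*}
\partial_s\log{\det}_PW_-&\approx\Tr(PW_-^*\partial_sW_-)\\
&=-\I\int_0^{2\pi}\D\varphi\,\Tr\big(P\,\E^{-\I\varphi(Q-F_-)}(\partial_sF_-)\,\E^{\I\varphi(Q-F_-)}\big)\\
&\approx-2\pi\I\Tr(P\,\partial_sF_-).
\end{align*}
Together with Lemma~\ref{curv}, this shows that
\begin{equation}\label{pol}
q\,\Theta\approx\frac{\D}{\D s}\,\mathbf p,\qquad\mathbf p:=\Tr(PF_-)+\frac1{2\pi}\arg{\det}_PW_- ,
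\end{equation}
where the argument is chosen continuously in $s$.

The operators $P$, $F_-$ and $W_-$ depend on $s$ only through $H(s)$. If $H(1)=H(0)$, then $\mathbf p(1)-\mathbf p(0)$ is therefore the winding number of the closed curve $s\mapsto\det_PW_-$. This proves (ii). \hfill$\Box$

\subsection{Proof of Theorem~\ref{th3}}

With the results of Section~\ref{stwist} at hand, we can adapt the determinant argument of \cite{BBDF,BBDF2}. Primes denote the objects of that section for the second coordinate direction. Let $\Phi$ be the short bounded chain formed by the terms of $F'_-$. As in Lemma~\ref{curv},
\begin{equation}\label{sigma}
\sigma\approx\av{\I[\Phi,F_-]}.
\end{equation}

Let $\Phi^\pm$ be the sum of the terms of $\Phi$ centred in $\Sigma_\pm(L/8)$, and put
\[
\V(\varphi)=\E^{\I\varphi(Q'-\Phi)},\qquad\V_\pm(\varphi)=\E^{\I\varphi(Q'-\Phi^\pm)}.
\]
By \eqref{WP}, $W':=\V(2\pi)$ satisfies $[W',P]\approx0$. The unitaries $R_\pm=\V_\pm(2\pi)$ are neutral and supported in $\Sigma_\pm(L/5)$. We remove the on-site generator $Q'$ by passing to the interaction picture and apply \eqref{LR1}. If $A$ is supported in $\Sigma_\pm(L/25)$ and $\|A\|\le L^c$, this gives
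\begin{equation}\label{VV}
\V(\varphi)^*A\,\V(\varphi)\approx\V_\pm(\varphi)^*A\,\V_\pm(\varphi),\qquad\varphi\in[0,2\pi].
\end{equation}

The operators $C_\pm=\I[Q-F_\pm,Q'-\Phi^\pm]$ are supported in $\Sigma_\pm(L/25)$, and their sum is $\I[\bar Q,Q'-\Phi]$. Since $R_\pm$ commutes with $F_\mp$,
\[
D_\pm:=R_\pm^*\bar QR_\pm-\bar Q=\int_0^{2\pi}\D\varphi\,\V_\pm^*C_\pm\V_\pm .
\]
These operators are neutral, self-adjoint and supported in $\Sigma_\pm(L/5)$. By \eqref{VV},
\[
W'^*\bar QW'\approx\bar Q+D_-+D_+ .
\]
Hence $[D_-+D_+,P]\approx0$. Lemma~\ref{split} gives $[\E^{\I vD_-},P]\approx0$, uniformly in $v\in[0,1]$. Now
\[
\|[D_-,P]\|\le v^{-1}\|[\E^{\I vD_-},P]\|+v\|D_-\|^2 ,
\]
and we may take $v$ to be any negative power of $L$. Thus $[D_-,P]\approx0$.

Next, by \eqref{VV},
\[
\E^{2\pi\I(\bar Q+D_-)}=R_-^*W_-R_-\,W_+\approx W'^*W_-W'\,W_+ .
\]
The operators $\bar Q$, $D_-$, $W'$ and $W_\pm$ all commute with $P$ up to $\Or(L^{-\infty})$. Taking $\det_P$, we obtain
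\[
\E^{2\pi\I\Tr P(\bar Q+D_-)}\approx{\det}_P(W_-W_+)\approx\E^{2\pi\I\Tr P\bar Q}.
\]
So $\Tr(PD_-)$ is an integer up to $\Or(L^{-\infty})$.

It remains to compute this trace. Regarding $F_-$ as a short chain, we have
\[
C_-=\big(\nabla\Phi-\nabla'F_-+\I[F_-,\Phi]\big)-\sum_{|x_2|>L/4}\I[(F_-)_x,Q'] .
\]
On the last sum, $\V(\varphi)$ acts as $\E^{\I\varphi Q'}$, so its integral over $[0,2\pi]$ vanishes. The expression in parentheses is supported in $\Sigma'_-(L/25)$, so \eqref{rotate} applies to it in the second direction. By \eqref{swap} in both directions, its expectation is
\[
\approx\av{\I[\Phi,F_-]}-\av{\I[F_-,\Phi]}+\av{\I[F_-,\Phi]}=\av{\I[\Phi,F_-]}.
\]
With \eqref{VV} and \eqref{sigma} we conclude that $\Tr(PD_-)\approx2\pi q\,\sigma$. \hfill$\Box$

\section{Polarization and an example}\label{sex}

\subsection{Polarization}

The quantity $\mathbf p$ in \eqref{pol}, taken modulo $1$, depends only on the instantaneous Hamiltonian. It plays the part that the Berry phase of the occupied bands plays in \cite{KSV,PST}. For any deformation satisfying our assumptions, cyclic or not, we have shown that
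\[
q\,\Delta\mathbf Q^\e=\mathbf p(1)-\mathbf p(0)+\Or(L^{d-1}\e^m),\qquad L\ge\e^{-a}.
\]
The end points of the deformation thus determine the transported charge up to a multiple of $1/q$. For a cycle and large $L$, this multiple is unchanged by continuous deformations of the cycle that preserve the assumptions. Indeed, $\int_0^1\Theta$ varies continuously and stays close to $q^{-1}\Z$.

\subsection{A pump with soft-core bosons}

Let $d=1$, $L$ even and $N=L/2$. For any $U>0$ consider the Rice--Mele--Hubbard chain
\[
H=-\sum_x\kappa_x\,(b_x^*b_{x+1}+b_{x+1}^*b_x)-\cos\alpha\sum_x(-1)^xn_x+\frac U2\sum_xn_x(n_x-1),
\]
where $\kappa_x=\lambda+\max\{(-1)^x\sin\alpha,0\}$. The angle $\alpha(s)$ increases smoothly from $0$ to $2\pi$, with $\alpha(\frac12)=\pi$. All its derivatives vanish at $s=0,\frac12,1$. Then Assumption~\ref{assH} holds.

For $\lambda=0$ the chain is, at each $s$, a sum of decoupled dimers with one-particle energies $\pm1$. The lowest energy of a dimer with $k$ particles is at least $-k+\frac U4k(k-2)$. For $k=2$ it exceeds $-2$ by some $\eta>0$, uniformly in $s$, because two bosons in the same orbital always interact. Add $(1-\mu)\sum_xn_x$ to $H$, with $\mu=\frac12\min\{\eta,U/4,1\}$. Each dimer then has a unique ground state in its Fock space. This state contains one particle, and the gap above it is at least $\mu$.

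We now use a theorem of Yarotsky \cite[Theorem~1]{Ya}. Consider a translation invariant sum of on-site Hamiltonians with unique gapped ground states, on possibly infinite-dimensional spaces. Perturb it by translation invariant terms of finite range, each form bounded by the nearby on-site terms. If both constants of the form bound are small compared to the gap, the perturbed Hamiltonian has a unique ground state and a gap independent of the volume.

We apply this with dimers as sites. The terms proportional to $\lambda$ obey such a form bound with constants $\Or(\lambda)$. By continuity, the ground state keeps $N=L/2$ particles. Hence Assumption~\ref{assgap} holds with $q=1$ for all $|\lambda|\le\lambda_0(U)$.

For $\lambda=0$, the bond $(0,1)$ is open only while $s<\frac12$, and then its current is the rate of change of $n_1$. Thus
\[
\Delta\mathbf Q^\e=\Tr(\rho^\e(\tfrac12)n_1)-\Tr(\rho^\e(0)n_1)=1+\Or(\e^m)
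\]
by Theorem~\ref{th1}. By Theorem~\ref{th2} with $\e=1/L$, the integer in part (ii) equals $1$ for large $L$. By continuity it keeps this value for $|\lambda|\le\lambda_0$. For these $\lambda$, every $m$, small $\e$ and all even $L\ge\e^{-a}$, we conclude that
\[
\Delta\mathbf Q^\e=1+\Or(\e^m).
\]

\end{document}
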